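\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SP}{\ensuremath{\#\mathrm{P}}}
\newcommand{\holant}[1]{\operatorname{Holant}(#1 \mid {=_3})}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\indeg}{\operatorname{in}}
\newcommand{\outdeg}{\operatorname{out}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\mat}[4]{\begin{bmatrix} #1 & #2\\ #3 & #4 \end{bmatrix}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix} #1 & #2\\ #3 & #4 \end{smallmatrix}\right]}

\title{Inverse Gadgets Leading to a Short Proof\\ of a Complexity Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
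\maketitle

\begin{abstract}
We give a short proof of the dichotomy theorem of Cai, Kowalczyk, and Williams for the partition function
\[Z(G) = \sum_{\sigma: V(G) \to \{0,1\}} \prod_{(u,v) \in E(G)} f(\sigma(u), \sigma(v))\]
of a directed 3-regular graph $G$, where $f$ is any complex-valued edge function. The proof covers general and planar graphs, treats symmetric and asymmetric $f$ together, and uses no computer algebra. The only hardness result it assumes is that counting vertex covers in planar graphs is \SP-hard.

The main step removes the degree restriction. We invert a gadget with two vertices, close it up on both sides, and invert it again. The result is a weighted equality, which simulates vertices of every degree. The remaining problem is settled by looking at the diagonals, row sums, and column sums of three 2-by-2 matrices.
\end{abstract}

\section{Introduction}
Hardness proofs for partition functions usually rest on two operations: replacing an edge by parallel edges, and replacing an edge by a path. Neither is allowed when every vertex must have degree exactly three. The usual response is to search for 3-regular gadgets and to show, region by region in the parameter space, that one of them has suitable eigenvalues. \emph{Can we instead get rid of the degree restriction first?} For spin systems with two spins we can, and no eigenvalue has to be examined.

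The theorem in question is due to Cai, Kowalczyk, and Williams~\cite{CKW}. It says that $Z(G)$ is \SP-hard on directed 3-regular graphs unless the edge function is degenerate, a generalized disequality, a generalized equality, or affine after a holographic transformation. These four classes are tractable, and exactly one more class becomes tractable on planar graphs. The original proof uses fifteen projector gadgets, recursive gadgets with matrices as large as 8-by-8, and a cylindrical algebraic decomposition carried out by computer. It also assumes the dichotomy for symmetric edge functions~\cite{KC10}, whose proof relies on symbolic computation as well.

Our proof has two steps. Write the edge function as a matrix $M = \smat{w}{x}{y}{z}$, and suppose for now that $M$ is nonsingular and has no zero entry. The first step shows that $M$ on 3-regular graphs simulates the edge function
\[\mat{w}{0}{0}{z} \mat{w}{x}{y}{z} \mat{w}{0}{0}{z}\]
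on \emph{all} graphs, and the reduction preserves planarity. The second step shows that this unrestricted problem is hard as soon as we can give the two spins of a vertex nonzero weights of different absolute values. We try a few such weightings. If all of them fail, then the resulting equations are those of the affine class or the planar class.

The new ingredient is the double inversion in Lemma~\ref{lem:diagonal}, which makes the first step work. The idea of inverting a gadget comes from the anti-gadgets of~\cite{CKW}. The interpolation methods are standard~\cite{Val79, DG00, BG05}, and the replacement of a vertex by a cycle follows Govorov, Cai, and Dyer~\cite{GCD20}. We prove the versions that we use. Section~\ref{sec:previous} discusses these sources and the later extensions to $k$-regular graphs~\cite{CFGK18, YHF24}.

\section{Notation and Background}
As in~\cite{CKW}, graphs may have parallel edges and self-loops, and a self-loop contributes two to the degree. A \emph{signature} is a function $\{0,1\}^k \to \C$. We write a unary signature as a vector $(u_0, u_1)$. We write a signature of arity $2d$ as a $2^d$-by-$2^d$ matrix and draw it as a box. The $d$ edges on its left, read from top to bottom, index the row, and the $d$ edges on its right index the column. A binary signature is also drawn as a directed edge whose tail indexes the row. For matrices, $A^*$ is the conjugate transpose, $|A|$ is the entrywise absolute value, and $A \circ B$ is the entrywise product.

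Let $\mathcal{G}$ be a finite set of signatures of even arity, called \emph{generators}. An instance of $\holant{\mathcal{G}}$, or \emph{signature grid}, is a bipartite graph with generators on one side and the ternary equality $=_3$, called a \emph{recognizer}, on the other. Its value is the sum, over all $\{0,1\}$-assignments to the edges, of the product of the signatures. A planar grid comes with an embedding that respects the drawing of each box. When all generators are binary, a grid is a directed 3-regular graph with labeled edges, and the sum runs over the spins of its vertices. Thus computing $Z(G)$ is the problem $\holant{M}$, where
\[M = \mat{f(0,0)}{f(0,1)}{f(1,0)}{f(1,1)} = \mat{w}{x}{y}{z}.\]

We also need the problem without a degree restriction. Let $\mathcal{F}$ be a finite set of unary and binary signatures. An instance of $\Spin(\mathcal{F})$ is any directed graph in which each edge carries a binary signature from $\mathcal{F}$ and each vertex carries any number of unary signatures from $\mathcal{F}$. Its value is the sum, over all $\sigma: V \to \{0,1\}$, of the product of these signatures.

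We write $\Pi_1 \le \Pi_2$ for a polynomial-time Turing reduction that asks only planar queries when its input is planar. The weights are fixed and arithmetic is exact. Each reduction works in a fixed finitely generated subfield of $\C$, which is a number field when $w,x,y,z$ are algebraic. Determinants, characteristic polynomials, and solutions of linear systems over such a field are computable in polynomial time.

We use three published results. The last two are needed only for tractability.

\begin{theorem}[\cite{Vad01, XZZ07}] \label{thm:vc}
 Counting the vertex covers, or equivalently the independent sets, of a planar graph is \SP-hard.
\end{theorem}

\begin{theorem}[\cite{CLX14}] \label{thm:gauss}
 Given an integer polynomial $Q$ in $n$ variables of degree at most two whose cross terms have even coefficients, one can compute $\sum_{\sigma \in \{0,1\}^n} i^{Q(\sigma)}$ in polynomial time, where $i = \sqrt{-1}$.
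\end{theorem}

\begin{theorem}[\cite{TF61, Kas67}] \label{thm:fkt}
 Given a planar graph with edge weights, one can compute in polynomial time the sum, over its perfect matchings, of the product of the weights in the matching.
\end{theorem}

\section{Gadgets and Inverse Gadgets} \label{sec:gadgets}
A \emph{gadget of width $d$} is a fragment of a signature grid, drawn in a box without crossings, with $d$ dangling edges on each side. Summing over its internal edges gives its $2^d$-by-$2^d$ matrix. Connecting gadgets in series multiplies their matrices. In a \emph{recognizer gadget}, every dangling edge is attached to a copy of $=_3$. In a \emph{generator gadget}, every dangling edge is attached to a generator, so the gadget can take the place of a generator in a grid.

\begin{figure}[ht]
 \centering
 \begin{tikzpicture}[>=stealth, semithick, v/.style={circle, fill, inner sep=1.8pt}]
  \begin{scope}
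   \node[v] (a) at (0,1) {};
   \node[v] (b) at (0,0) {};
   \draw (-0.8,1) -- (0.8,1) (-0.8,0) -- (0.8,0);
   \draw[->] (a) -- (b);
   \node at (0,-0.6) {Gadget 1};
  \end{scope}
  \begin{scope}[xshift=3.3cm]
   \node[v] (a) at (-0.6,0.5) {};
   \node[v] (b) at (0.6,0.5) {};
   \draw (-1.2,0.5) -- (a) (b) -- (1.2,0.5);
   \draw[->] (a) to[bend left=50] (b);
   \draw[->] (b) to[bend left=50] (a);
   \node at (0,-0.6) {Gadget 2};
  \end{scope}
  \begin{scope}[xshift=6.6cm]
   \node[v] (a) at (0,0) {};
   \node[v] (b) at (0,0.7) {};
   \draw (-0.8,0) -- (0.8,0);
   \draw[->] (a) -- (b);
   \draw[->] (b) .. controls (-0.6,1.4) and (0.6,1.4) .. (b);
   \node at (0,-0.6) {Gadget 3};
  \end{scope}
  \begin{scope}[xshift=10.5cm]
   \node[v] (a) at (-1.2,0.5) {};
   \node[v] (b) at (1.2,0.5) {};
   \draw (-0.5,0) rectangle (0.5,1);
   \node at (0,0.5) {$R_1^{-1}$};
   \draw (-1.8,0.5) -- (a) (b) -- (1.8,0.5);
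   \draw (a) -- (-0.5,0.8) (a) -- (-0.5,0.2) (b) -- (0.5,0.8) (b) -- (0.5,0.2);
   \node at (0,-0.6) {Gadget 4};
  \end{scope}
 \end{tikzpicture}
 \caption{Four recognizer gadgets. Each dot is $=_3$ and each arrow is $M$.}
 \label{fig:gadgets}
\end{figure}

Figure~\ref{fig:gadgets} shows the recognizer gadgets that we need. Gadget~1 is a single edge, each end of which has one left and one right dangling edge. Gadget~2 is a pair of oppositely directed edges, with one dangling edge at each end. Gadget~3 is a vertex with two dangling edges and an edge leading to a second vertex, which has a self-loop. Their matrices are
\[R_1 = \diag(w,x,y,z), \qquad R_2 = \mat{w^2}{xy}{xy}{z^2}, \qquad R_3 = \diag(w^2 + xz,\; wy + z^2).\]
Gadget~4 uses $R_1^{-1}$ as a generator. The next lemma allows this, and we call such a generator an \emph{inverse gadget}.

\begin{lemma}[Inversion Lemma] \label{lem:inversion}
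 Suppose $\mathcal{G}$ contains a nonsingular binary generator $M$. If a recognizer gadget over $\mathcal{G}$ and $=_3$ has a nonsingular matrix $R$, then
 \[\holant{\mathcal{G} \cup \{R^{-1}\}} \le \holant{\mathcal{G}}.\]
\end{lemma}
\begin{proof}
 Let $d$ be the width of the gadget, let $B = M^{\otimes d}$, and let $T = BR$. For $j \ge 1$, the matrix $T^j R^{-1} = (BR)^{j-1} B$ belongs to a generator gadget over $\mathcal{G}$ and $=_3$, namely a chain of size $O(j)$.

 Consider a grid with $n$ occurrences of $R^{-1}$. Let $L(X)$ be its value when all of them are replaced by one matrix $X$ of indeterminates. Then $L$ lies in the space of homogeneous polynomials of degree $n$ in $4^d$ variables, whose dimension $m$ is at most $(n+1)^{4^d}$. The linear map $P(X) \mapsto P(TX)$ on this space is invertible because $T$ is. We compute its matrix in the monomial basis and its characteristic polynomial $\sum_{j=0}^m c_j \lambda^j$, in which $c_0 \ne 0$. The Cayley--Hamilton theorem gives $\sum_j c_j L(T^j X) = 0$. Setting $X = R^{-1}$, we get
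 \[L(R^{-1}) = -\frac{1}{c_0} \sum_{j=1}^m c_j \, L\big((BR)^{j-1} B\big).\]
 Each term on the right takes one oracle query, and this query is planar if the given grid is.
\end{proof}

\begin{lemma} \label{lem:diagonal}
 If $M$ is nonsingular and has at most one zero entry, then there is a nonsingular diagonal 2-by-2 matrix $D$ such that $\holant{\{M, D\}} \le \holant{M}$. If $wxyz \ne 0$, then we can take $D = \diag(w,z)$.
\end{lemma}
\begin{proof}
 If $xy = 0$, then $R_2 = \diag(w^2, z^2)$. If $w = 0$, then $R_3 = \diag(xz, z^2)$, and if $z = 0$, then $R_3 = \diag(w^2, wy)$. In each case the matrix is nonsingular, and the Inversion Lemma lets us take $D$ to be its inverse.

 If $wxyz \ne 0$, then the Inversion Lemma gives the generator $R_1^{-1} = \diag(1/w, 1/x, 1/y, 1/z)$. Attach its two left edges to one copy of $=_3$ and its two right edges to another. This is Gadget~4. It keeps only the rows and columns indexed by $00$ and $11$, so its matrix is $\diag(1/w, 1/z)$. A second use of the Inversion Lemma, with $\mathcal{G} = \{M, R_1^{-1}\}$, gives the generator $\diag(w,z)$.
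\end{proof}

A diagonal generator forces its two ends to have the same spin. That is all we need to remove the degree restriction.

\begin{theorem} \label{thm:degree}
 For $M$ and $D$ as in Lemma~\ref{lem:diagonal}, $\Spin(DMD) \le \holant{M}$.
\end{theorem}
\begin{proof}
 Let $G$ be a directed graph. An isolated vertex contributes a factor of 2, so assume there is none. Replace each vertex of degree $k$ by a cycle on $k$ new vertices, each of which receives one of the $k$ edge ends. If $G$ is planar, use the cyclic order of an embedding. For $k = 1$ the cycle is a self-loop, and for $k = 2$ it is a pair of parallel edges. Label the old edges by $M$ and the cycle edges by $D$. The result is an instance of $\holant{\{M,D\}}$, and it is planar if $G$ is.

 In a nonzero term, all vertices of a cycle have the same spin $a$, and the cycle contributes $(D_{aa})^k$. Give one factor $D_{aa}$ to each of its $k$ edge ends. An old edge with spins $(a,b)$ then contributes $D_{aa} M_{ab} D_{bb} = (DMD)_{ab}$. So the new instance has the value of $G$ in $\Spin(DMD)$, and Lemma~\ref{lem:diagonal} completes the reduction.
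\end{proof}

\section{Interpolation Techniques} \label{sec:interpolation}
In this section there is no degree restriction. Fix a finite set $\mathcal{F}$ of unary and binary signatures.

\begin{definition}
 A unary or binary signature $g$ is \emph{available} from $\mathcal{F}$ if $\Spin(\mathcal{S} \cup \{g\}) \le \Spin(\mathcal{S})$ for every finite $\mathcal{S} \supseteq \mathcal{F}$.
\end{definition}

Available signatures can be added one at a time, so finitely many of them can be used together. Anything simulated from them is therefore available too. If matrices $A, B$ and unary signatures $u, v$ are available, then so are their scalar multiples and the following:
\begin{center}
 \begin{tabular}{ll}
  $A^\T$ & by reversing an edge,\\
  $A \circ B$ & by two parallel edges,\\
  $AB$ and $A \diag(u) B$ & by a path of length two,\\
  $\diag(u) A \diag(v)$ & by weighting the ends of an edge,\\
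  the diagonal $(A_{00}, A_{11})$ & by a self-loop,\\
  the row sums and the column sums of $A$ & by a pendant edge.
 \end{tabular}
\end{center}
All these replacements preserve planarity. We add one operation that uses interpolation.

\begin{lemma} \label{lem:thickening}
 Let $g$ be available, and let $S$ be the set of all finite products of its entries, including the empty product. If $\varphi: S \to \C$ is multiplicative and $\varphi(1) = 1$, then the signature $\varphi(g)$, obtained by applying $\varphi$ to each entry, is available.
\end{lemma}
\begin{proof}
 Consider an instance with $n$ occurrences of $\varphi(g)$. Let $\Gamma$ be the set of products of $n$ entries of $g$. It has at most $(n+1)^4$ elements, and we can list them. For $\gamma \in \Gamma$, consider the assignments under which $g$, evaluated at these $n$ places, has product $\gamma$. Let $c_\gamma$ be the sum, over these assignments, of the product of all the other signatures. The value of the instance is $\sum_\gamma c_\gamma \varphi(\gamma)$.

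 Replace each of the $n$ occurrences by $k$ copies of $g$ on the same vertices. This preserves planarity and gives the value $\sum_\gamma c_\gamma \gamma^k$, where $0^0 = 1$. The values for $0 \le k < |\Gamma|$ form a nonsingular Vandermonde system, which determines every $c_\gamma$.
\end{proof}

We use four choices of $\varphi$. The first two are conjugation and absolute value, which make $A^*$ and $|A|$ available along with $A$. The third fixes 0 and sends every nonzero number to 1. The fourth applies when the entries of $g$ are $1$ and $\lambda$ with $|\lambda| \notin \{0,1\}$. The powers of $\lambda$ are then distinct, so $\varphi(\lambda^k) = t^k$ is well defined, and \emph{we may replace $\lambda$ by any $t \in \C$}, including 0.

\begin{lemma} \label{lem:zero}
 If a matrix with exactly one zero entry is available, then $\Spin(\mathcal{F})$ is \SP-hard on planar graphs.
\end{lemma}
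\begin{proof}
 Replace the nonzero entries by 1. If the zero is on the diagonal, then this matrix counts vertex covers or independent sets, and Theorem~\ref{thm:vc} applies. Otherwise, the matrix and its transpose give $\smat{1}{0}{1}{1} \smat{1}{1}{0}{1} = \smat{1}{1}{1}{2}$. Replacing 2 by 0 brings us back to the first case.
\end{proof}

\begin{definition}
 A unary signature $(u_0, u_1)$ is \emph{biased} if $u_0 u_1 \ne 0$ and $|u_0| \ne |u_1|$.
\end{definition}

\begin{lemma} \label{lem:biased}
 If a biased signature and a nonsingular matrix without zero entries are available, then $\Spin(\mathcal{F})$ is \SP-hard on planar graphs.
\end{lemma}
\begin{proof}
 Scale the biased signature to $(1, \lambda)$. By Lemma~\ref{lem:thickening}, every $(1,t)$ is available. We can therefore scale the rows and columns of the matrix to obtain $K_\rho = \smat{1}{1}{1}{\rho}$, where $\rho \ne 1$. If $\rho = -1$, then $K_\rho \diag(1,2) K_\rho = \smat{3}{-1}{-1}{3}$, which scales to $K_9$. So we may assume $\rho \ne \pm 1$. Now Lemma~\ref{lem:zero} applies to
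 \[K_\rho \diag(1,-1) K_\rho = \mat{0}{1 - \rho}{1 - \rho}{1 - \rho^2}. \qedhere\]
\end{proof}

\section{Main Result} \label{sec:main}
\begin{theorem}[Cai, Kowalczyk, and Williams~\cite{CKW}] \label{thm:dichotomy}
 Let $M = \smat{w}{x}{y}{z}$ with $w,x,y,z \in \C$. The problem $\holant{M}$ is computable in polynomial time in the following four classes and is \SP-hard outside them.
 \begin{enumerate}
  \item[\textup{(1)}] $wz = xy$.
  \item[\textup{(2)}] $w = z = 0$.
  \item[\textup{(3)}] $x = y = 0$.
  \item[\textup{(4)}] $wz = -xy$, $w^6 = \varepsilon z^6$, and $x^2 = \varepsilon y^2$ for some $\varepsilon = \pm 1$.
 \end{enumerate}
 On planar graphs, it is also computable in polynomial time in the following class, and it is \SP-hard outside all five classes.
 \begin{enumerate}
  \item[\textup{(5)}] $w^3 = \varepsilon z^3$ and $x = \varepsilon y$ for some $\varepsilon = \pm 1$.
 \end{enumerate}
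\end{theorem}

We first restate the last two classes. When $wxyz \ne 0$, put $D = \diag(w,z)$ and
\[N = w^{-3} DMD = \mat{1}{p}{q}{r}, \qquad \text{where} \quad p = \frac{xz}{w^2}, \quad q = \frac{yz}{w^2}, \quad r = \frac{z^3}{w^3}.\]
Then classes~(4) and~(5) become, respectively,
\begin{gather}
 r = -pq \quad \text{and} \quad p^4 = q^4 = 1, \tag{A} \label{eq:A}\\
 r = \pm 1 \quad \text{and} \quad p = rq. \tag{B} \label{eq:B}
\end{gather}
For class~(5), this follows from $p/q = x/y$. For class~(4), note that $r/(pq) = wz/(xy)$, so the first equation says $r = -pq$. The other two then say $p^2 q^2 = p^2/q^2 = \varepsilon$, which holds for some $\varepsilon = \pm 1$ exactly when $p^4 = q^4 = 1$.

The algorithms are known, and we include them for completeness. Hardness is proved in Section~\ref{sec:action}.

\begin{proof}[Proof of tractability]
 Let $G = (V,E)$ be the input. In class~(1), we can write $M_{ab} = g_a h_b$, so
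 \[Z(G) = \prod_{v \in V} \sum_{a \in \{0,1\}} g_a^{\outdeg(v)} h_a^{\indeg(v)},\]
 where $\outdeg(v)$ and $\indeg(v)$ are the out-degree and in-degree. In classes~(2) and~(3), the spin of one vertex determines the spins of its whole component in any nonzero term, so each component has at most two terms to evaluate.

 A matrix in class~(4) or~(5) with a zero entry lies in class~(2) or~(3). So we may now assume that $M$ is nonsingular and $wxyz \ne 0$. Since $M = w \diag(1, w/z) N \diag(1, w/z)$ and every vertex has degree three,
 \begin{equation} \label{eq:Z}
  Z(G) = w^{|E|} \sum_\sigma \prod_{v \in V} r^{-\sigma(v)} \prod_{(u,v) \in E} N_{\sigma(u) \sigma(v)}. \tag{$*$}
 \end{equation}
 Under~\eqref{eq:A}, the numbers $p, q, r$ are powers of $i$ and $N_{ab} = q^a p^b (-1)^{ab}$, so Theorem~\ref{thm:gauss} evaluates the sum.

 Under~\eqref{eq:B}, we have $N_{ab} = r^b \big(\alpha + \beta (-1)^{a+b}\big)$ with $\alpha = (1+q)/2$ and $\beta = (1-q)/2$. Here $\alpha \ne 0$ because $\det N = r(1 - q^2) \ne 0$. Let $U = \{v : r^{\indeg(v) - 1} = -1\}$. Expanding the product over the edges in~\eqref{eq:Z} and summing over $\sigma$ gives
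 \[Z(G) = 2^{|V|} (w\alpha)^{|E|} \sum_F (\beta/\alpha)^{|F|},\]
 where $F$ ranges over the subsets of $E$ whose set of odd-degree vertices is $U$. We finish with Fisher's construction~\cite{Fis66}. Replace every vertex by a triangle with one edge end at each corner. For each vertex outside $U$, move one of these edge ends to a new vertex and join the new vertex to the vacated corner. A set of old edges extends to a perfect matching by new edges exactly when its set of odd-degree vertices in $G$ is $U$, and the extension is then unique. Give the old edges weight $\beta/\alpha$ and the new edges weight 1. If $G$ is planar, then so is the new graph, and Theorem~\ref{thm:fkt} applies.
\end{proof}

\section{Biased Signatures in Action} \label{sec:action}
Conditions~\eqref{eq:A} and~\eqref{eq:B} appear when we try to construct a biased signature and fail. Let $J_t = \smat{1}{t}{t}{1}$.

\begin{lemma} \label{lem:classification}
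 Let $N = \smat{1}{p}{q}{r}$ be nonsingular with $pqr \ne 0$, and suppose no biased signature is available from $\{N\}$. Then either~\eqref{eq:A} holds, or else~\eqref{eq:B} holds and $J_2$ is available.
\end{lemma}
\begin{proof}
 The diagonal of $N$ is $(1,r)$, and the diagonal of $NN^*$ is $(1 + |p|^2, |q|^2 + |r|^2)$. Neither is biased, so $|r| = 1$ and $|p| = |q|$. Hence we have the available matrices
 \[|N| = J_{|p|} \qquad \text{and} \qquad |NN^*| = (1 + |p|^2) J_s, \qquad \text{where} \quad s = \frac{|q + \overline{p} r|}{1 + |p|^2}.\]
 Since $\det(NN^*) > 0$, we have $s < 1$.

 Suppose $|p| = 1$ and $s = 0$. Then $r = -q/\overline{p} = -pq$, and the row sums of $N$ are $(1 + p,\, q(1 - p))$. This signature is not biased, so either $p = \pm 1$ or $|1 + p| = |1 - p|$. The latter forces $p = \pm i$, so $p^4 = 1$ in both cases. The column sums give $q^4 = 1$ in the same way, and~\eqref{eq:A} holds.

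 Otherwise, one of $|p|$ and $s$ lies outside $\{0,1\}$, so every $J_t$ is available by Lemma~\ref{lem:thickening}. The row sums of $N \circ J_t$ are $(1 + tp,\, r + tq)$. If $q \ne rp$, then the ratio $(r + tq)/(1 + tp)$ takes every complex value except $q/p$. In particular it takes the value 2 or 3, which gives a biased signature. Therefore $q = rp$. The column sums give $p = rq$ in the same way. Thus $r^2 = 1$, and~\eqref{eq:B} holds.
\end{proof}

The next lemma contains our only reduction that does not preserve planarity.

\begin{lemma} \label{lem:ising}
 $\Spin(J_2)$ is \SP-hard.
\end{lemma}
\begin{proof}
 By Lemma~\ref{lem:biased}, $\Spin(\{J_2, (1,2)\})$ is \SP-hard. Given an instance, add one new vertex, and replace each occurrence of $(1,2)$ by an edge to the new vertex labeled $J_2$. The assignments that give the new vertex spin 0 sum to the original value. Flipping all spins preserves every term, so the new instance has twice the original value.
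\end{proof}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:dichotomy}]
 Let $M$ lie outside classes~(1)--(4). Then $M$ is nonsingular. It has at most one zero entry, since two zeros would put it in class~(1), (2), or~(3). By Theorem~\ref{thm:degree}, it suffices to prove hardness for $\Spin(DMD)$.

 If $M$ has a zero entry, then $DMD$ has exactly one, and Lemma~\ref{lem:zero} gives hardness on planar graphs. Otherwise $DMD = w^3 N$, so we may consider $\Spin(N)$, where $N$ does not satisfy~\eqref{eq:A}. If a biased signature is available from $\{N\}$, then Lemma~\ref{lem:biased} gives hardness on planar graphs. If none is available, then by Lemma~\ref{lem:classification}, $M$ is in class~(5) and $J_2$ is available. In this last case, Lemma~\ref{lem:ising} gives hardness on general graphs.
\end{proof}

\section{Inverse Gadgets and Previous Work} \label{sec:previous}
The closest work is~\cite{CKW} itself. When the Inversion Lemma is applied to Gadget~1, the matrix being iterated is $M^{\otimes 2} \diag(w,x,y,z)$, which belongs to one of their recursive gadgets. They obtain an inverse as a positive power of a matrix of finite order, and they use it to exhibit another matrix of infinite order. Such a matrix must be found throughout the parameter space, and its powers must then be projected to unary signatures. We use inverses to move a signature from the recognizer side to the generator side. This requires only a nonzero determinant, and every gadget that we invert has a diagonal matrix. Projector gadgets, the Group Lemma, algebraic symmetrization, and the symmetric dichotomy of~\cite{KC10} are then no longer needed. That dichotomy is the case $x = y$ of Theorem~\ref{thm:dichotomy}, so it too receives a proof without symbolic computation.

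The Inversion Lemma is an instance of a known method. Interpolating from long paths back to a path of length zero goes back to Dyer and Greenhill~\cite{DG00}, and inverses of general transition matrices are interpolated in recent work such as~\cite[Section~2.2]{Fin26}. Govorov, Cai, and Dyer~\cite{GCD20} replace vertices by cycles, interpolate a diagonal matrix on the cycle edges, and redistribute the resulting weights. Theorem~\ref{thm:degree} follows their plan. Their weights are nonnegative, their degree bound depends on the matrix, and vertices of degree two are allowed. Lemma~\ref{lem:diagonal} supplies the diagonal matrix for complex weights when every degree must be three.

The classification of $\Spin(N)$ is a special case of the dichotomies for Boolean \#CSP~\cite{CLX14} and planar Boolean \#CSP~\cite{CF17}. We proved it directly so that those much longer proofs are not needed. Lemma~\ref{lem:thickening} is the usual thickening argument~\cite{DG00, BG05}. Taking absolute values and then forcing rows to be orthogonal is a pattern from the graph homomorphism dichotomies~\cite{GGJT10, CCL13}. Lemma~\ref{lem:ising} is the known hardness of the Ising model, and the extra vertex in its proof is the ghost spin of statistical physics.

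Theorem~\ref{thm:dichotomy} has been extended to $k$-regular graphs, for real weights by Cai, Fu, Girstmair, and Kowalczyk~\cite{CFGK18} and for complex weights by Yang, Huang, and Fu~\cite{YHF24}. As described in~\cite[Section~1.4]{Liu26}, the latter proof also makes use of binary equality, but it does so for degree at least four and takes the 3-regular case from~\cite{CKW}.

\end{document}
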